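\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Designing Coding Circuits for Energy Efficiency:\\ What Does Reliability Cost?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a link must reach error probability $\varepsilon$ with the least total energy per bit, counting the encoder and decoder chips as well as the radiated signal. How much energy is needed, and how should it be divided? We answer both questions up to constant factors in the VLSI wire model. On the Gaussian channel, the minimum is $\Theta(1+\mu+(\mu^2\ln(1/\varepsilon))^{1/3})$, where $\mu$ is the energy of one unit of chip area during one clock cycle. The cube-root lower bound of Grover, Goldsmith, and Sahai is therefore tight, and we extend it to serial circuits and to bit errors. On every discrete memoryless channel, a fraction $1-\delta$ of capacity is achieved with circuit energy $O(\ln(1/\delta)\sqrt{\ln(1/\varepsilon)})$ per bit once $\varepsilon$ is small enough. This answers a question of Blake and Kschischang and shows that the cost of approaching capacity is at most logarithmic in the gap.
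\end{abstract}

\section{Introduction}

Coding lowers the energy that a link must radiate, but the encoder and decoder consume energy of their own. In short-range links, the two amounts can be comparable \cite{GWS}. An energy efficient design must account for both.

Bj\"ornson \emph{et al.} \cite{BSHD} did this for multi-user MIMO. Their idea is to express the circuit consumption as a function of the size of the design, and then optimize that size together with the transmit power. They found that the best transmit power rises with the circuit cost. Their model treats the coding and decoding powers as given constants. We study a similar tradeoff for those two terms, with the size of the code in the role of the number of antennas. The main task is to determine the cost function, which has been an open problem.

Area--time bounds for coding circuits in Thompson's model \cite{Thompson} go back to \cite{EGP}. Let $L=\ln(1/\varepsilon)$. Grover, Goldsmith, and Sahai \cite{GGS} weighed wiring energy against transmit energy for fully parallel circuits and block error probability $\varepsilon$. They proved that the total is $\Omega(L^{1/3})$ per bit, and $\Omega(\sqrt L)$ if the transmit power is bounded. Similar bounds hold in the information-friction model \cite{Grover}. Blake and Kschischang \cite{BK15,BK19} obtained $\Omega(\sqrt L)$ for parallel circuits, but only the exponent $1/5$ for general serial ones. They asked whether polynomially small error probability is possible with energy $O(n\sqrt{\ln n})$ at block length $n$ \cite{BK19}. To our knowledge, no construction has met these bounds. Regular LDPC codes with message passing provably miss the cube-root bound \cite{GGRG}. Polar codes on a mesh use energy $n^{3/2}$ up to logarithmic factors \cite{BKpolar}, but their error probability is not exponentially small in $n$.

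This work closes these gaps. Theorem~\ref{th:lower} gives the exponent $1/2$ for all circuits, serial or parallel, even under a bit error criterion. Theorems~\ref{th:snr} and~\ref{th:cap} give matching circuits at high signal-to-noise ratio (SNR) and at all rates below capacity. Theorem~\ref{th:total} then solves the joint optimization.

Several ingredients are classical. The lower bound combines the cut argument of \cite{Thompson,GGS} with a change of measure as in \cite{Har}. The codes use products \cite{Elias}, generalized concatenation \cite{BZ}, and the spreading of symbols by an expander \cite{AEL}. What we add is an adaptive partition of space--time, a layout without logarithmic overhead, and a way to protect each concatenation layer at a wiring cost that does not depend on the gap to capacity.

\section{Problem Formulation}

An encoder maps $k$ independent uniform bits $U$ to symbols $X_1,\ldots,X_n$. These cross a memoryless channel $W$ without feedback, and a decoder forms an estimate $\hat U$ from the outputs $Y_1,\ldots,Y_n$. We consider discrete memoryless channels (DMCs) and the Gaussian channel, where $Y_i-X_i\sim\mathcal N(0,1)$. The radiated energy per bit on the latter is $\cE=\frac1k\sum_i\mathbb E\{X_i^2\}$.

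Our lower bounds assume only that the average \emph{bit} error probability is at most $\varepsilon$. Our constructions have \emph{block} error probability at most $\varepsilon$. All results thus hold under either criterion.

\subsection{Circuit Model}

We use the model of \cite{Thompson}. A circuit is drawn on a square grid, and each occupied square holds a piece of wire, a wire crossing, or a node. A node is a clocked finite automaton. A wire delivers its signal in one cycle, whatever its length. A node keeps at most $w$ bits between cycles, and at most $w$ bits pass between two adjacent squares in a cycle. Here $w$ is any sufficiently large constant. Such nodes can be built from gates and flip-flops at a constant-factor cost. Initial states are part of the design.

Each message bit and each channel symbol enters or leaves the circuit once, at a node and a cycle that are fixed in advance. There is at most one per node and cycle. The node may apply any modulation map or quantizer. Pins can lie anywhere and can be reused, so serial, pipelined, and parallel circuits are all included.

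\subsection{Total Energy Metric}

A circuit that occupies $A$ squares and runs for $\tau$ cycles consumes the energy $\mu A\tau$. We call $v=A\tau/k\ge1$ its \emph{volume per bit}.

\begin{definition}
The total energy per bit on the Gaussian channel is
\begin{equation}\label{eq:total}
E^{\mathrm{total}}=\cE+\mu\,(v_{\mathrm{enc}}+v_{\mathrm{dec}}).
\end{equation}
Its infimum over all $k$, $n$, codes, and circuits with error probability at most $\varepsilon$ is denoted by $E^{\mathrm{opt}}(\varepsilon,\mu)$.
\end{definition}

An amplifier efficiency can be absorbed into $\mu$ by a change of units. Unless stated otherwise, implied constants depend only on $w$ and, for a DMC, on the channel.

\section{Optimal Energy in the Wire Model}

We first determine how $v$ depends on the reliability and the SNR. We then insert the result into \eqref{eq:total}.

\subsection{Preliminaries}

The \emph{space--time graph} of a circuit has one vertex in $\mathbb Z^3$ for each occupied square and each cycle. Its edges join lattice neighbors. A spatial edge carries a wire signal and a temporal edge carries a stored state, so each edge carries at most $w$ bits. Every message bit and channel symbol is attached to one vertex. Everything computed in a set of vertices is determined by the inputs attached to that set and the bits on its boundary edges.

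\begin{lemma}\label{lem:part}
The vertices can be partitioned so that each part has at most $M=O(v^2)$ message bits, and the edges between different parts carry at most $k/4$ bits in total.
\end{lemma}
\begin{IEEEproof}
Take a power of two $s$ with $24wv\le s<48wv$, and set $M=32ws^2$. Tile $\mathbb Z^3$ by cubes of side $s$ with a uniformly random shift. There are at most $3kv$ edges, and each is cut with probability $1/s$. For some shift, the cut edges therefore carry at most $3wkv/s\le k/8$ bits.

Now split every cube with more than $M$ message bits into eight, and repeat until none is left. Splitting a cube of side $\sigma$ cuts at most $3\sigma^2$ edges. Cubes of equal side are disjoint, so at most $k/M$ of each side are split. Summing over $\sigma=s,s/2,\ldots,2$, the new cuts carry at most $4wks^2/M=k/8$ bits.
\end{IEEEproof}

All our circuits are built from one type of operation. Let $q$ and $B$ be powers of four, and put $N=q^{22}$.

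\begin{definition}
An \emph{array} has $N$ sites, indexed by $\{1,\ldots,q\}^{22}$, with $B$ bits at each site. A \emph{line} consists of $q$ sites that differ in only one coordinate, called its direction. A \emph{line operation} applies the same Boolean circuit, with $qB$ inputs, $qB$ outputs, and at most $q^4$ gates, to all lines in one direction.
\end{definition}

For fixed $B$ and large $q$, applying a fixed function at every site is a line operation.

\begin{lemma}\label{lem:mesh}
For fixed $B$ and all large $q$, there is a square circuit of area $O(BN)$, called a \emph{tile}, that can run any prescribed program of at most $BN$ cycles with the following steps.
\begin{enumerate}
\item A line operation takes $O(\sqrt{BN})$ cycles.
\item Tiles can be placed in a $g\times g$ grid of area $O(g^2BN)$, each with its own program. In $O(\sqrt{BN}+g)$ cycles, every tile can then obtain the bitwise modulo-two sum of arrays supplied by the tiles in its row. The same holds for columns.
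\end{enumerate}
The implied constants are absolute.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:mesh}.
\end{IEEEproof}

We need the following result on expander codes \cite{SS}. For each $\eta'>0$ there is $\theta>0$ such that, for all large $q$, some binary linear code of length $q$ and rate at least $1-\eta'$ has a decoder with $O(q\ln q)$ gates that corrects any $\theta q$ errors. Since the code is linear, it has a systematic encoder with $O(q^2)$ gates.

\begin{lemma}\label{lem:prod}
For each $\eta\in(0,1)$ there is $\vartheta>0$ such that, for all large $q$, some binary linear code of length $N$ and rate at least $1-\eta$ corrects any $\vartheta N$ errors. It is systematic on a corner subcube of side at least $q/2$. Encoding and decoding each take $22$ line operations, which handle $B$ codewords at once when $q$ is large relative to $B$.
\end{lemma}
\begin{IEEEproof}
Take the $22$-fold tensor power of the code above with $\eta'=\eta/22$. To encode, apply the systematic encoder in each direction in turn. Every line of the result is a codeword. To decode, apply the component decoder in directions $1,\ldots,22$.

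Call a subcube spanned by directions $1,\ldots,j$ \emph{bad} if it contains an error after step $j$. A bad subcube contains a line in direction $j$ that had more than $\theta q$ errors before that step. These errors lie in distinct bad subcubes of dimension $j-1$. By induction, a bad subcube of dimension $j\geq1$ initially held more than $(\theta q)^j$ errors. Hence $\vartheta=\theta^{22}$ suffices.
\end{IEEEproof}

\subsection{Optimal Circuit Volume}

\subsubsection{Lower Bound for All Circuits}

Fix a distribution $Q_0$ on the channel outputs and define
\begin{equation}
\Delta=\frac1k\sum_{i=1}^n\mathbb E\big\{D\big(Q_0\,\|\,W(\cdot|X_i)\big)\big\},
\end{equation}
where $D$ is relative entropy in nats.

\begin{theorem}\label{th:lower}
If the bit error probability is at most $\varepsilon$, then the encoder and the decoder each satisfy
\begin{equation}\label{eq:lower}
v\ge c\sqrt{\frac{L}{1+\Delta}},
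\end{equation}
where $c>0$ depends only on $w$.
\end{theorem}
\begin{IEEEproof}
Assume $\Delta<\infty$ and apply Lemma~\ref{lem:part}. For a part $S$, let $U_S$ be its $k_S$ message bits, and let $Z_S$ be the $z_S$ bits on its boundary edges. Let $\Delta_S$ be the sum of $\mathbb E\{D(Q_0\|W(\cdot|X_i))\}$ over its channel symbols. Then $\sum_S z_S\le k/2$ and $\sum_S\Delta_S=k\Delta$.

Call $S$ \emph{good} if $z_S<k_S$ and $\Delta_S\le4\Delta k_S$. Parts that violate the first condition hold at most $k/2$ message bits. Parts that violate the second hold at most $k/4$. There are thus at least $k/(4M)$ good parts.

Fix a good part $S$, and let $\mathbb P$ be the true law of $(U,Y)$. Let $\mathbb Q$ be the law obtained by replacing the outputs of the symbols attached to $S$ with independent samples from $Q_0$. Then $D(\mathbb Q\|\mathbb P)=\Delta_S$.

Under $\mathbb Q$, the estimate $\hat U_S$ is a function of $Z_S$ and of variables that are independent of $U_S$. For the decoder circuit, those variables are the replaced outputs. For the encoder circuit, the symbols outside $S$ are determined by $Z_S$ and the message bits outside $S$. The variables are then those message bits, the channel noise, and the replaced outputs.

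In both cases, a union bound over the values of $Z_S$ gives
\[
\mathbb Q(\hat U_S=U_S)\le2^{z_S-k_S}\le1/2 .
\]
Let $F=\{\hat U_S\ne U_S\}$. Data processing yields
\[
\Delta_S\ge\mathbb Q(F)\ln\frac1{\mathbb P(F)}-\ln2,
\]
so $\mathbb P(F)\ge\frac14e^{-2\Delta_S}\ge\frac14e^{-8\Delta M}$. Summing over the good parts gives $\varepsilon\ge e^{-8\Delta M}/(16M)$. Therefore $L\le(8\Delta+3)M$, and $M=O(v^2)$ completes the proof.
\end{IEEEproof}

On the Gaussian channel, $Q_0=\mathcal N(0,1)$ gives $\Delta=\cE/2$. On a DMC with an output that every input can produce, a point mass on that output gives $\Delta=O(n/k)$. Erasure channels and binary symmetric channels are of this type. The proof treats memory as a wire in the time direction, which explains why serial operation cannot lower the order of the energy.

\subsubsection{Matching Circuits at High SNR}

Antipodal signaling with hard decisions is enough to meet \eqref{eq:lower}.

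\begin{theorem}\label{th:snr}
There is a constant $P_0$ such that, for all $P\ge P_0$ and $\varepsilon\in(0,1)$, the Gaussian channel admits a code of rate at least $1/2$ with block error probability at most $\varepsilon$, $\cE\le2P$, and
\begin{equation}
v_{\mathrm{enc}},\,v_{\mathrm{dec}}=O\big(1+\sqrt{L/P}\big).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Use Lemma~\ref{lem:prod} with $\eta=1/2$ and $B=1$, and send the bits as $\pm\sqrt P$. Each hard decision is wrong with probability at most $e^{-P/2}$. For $P\ge P_0=4\ln2/\vartheta$, the probability of more than $\vartheta N$ errors is at most
\[
2^Ne^{-\vartheta NP/2}\le e^{-\vartheta NP/4}.
\]
Take the smallest admissible $q$ with $N\ge4L/(\vartheta P)$, so that $N=O(1+L/P)$. By Lemma~\ref{lem:mesh}, both circuits have area $O(N)$ and run for $O(\sqrt N)$ cycles. Finally, $k\ge N/2$.
\end{IEEEproof}

This is the cost function that the joint optimization requires. A higher transmit power permits a shorter code, and the circuit energy per bit is the square root of that length.

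\subsubsection{Matching Circuits Near Capacity}

The next theorem covers a fixed channel.

\begin{theorem}\label{th:cap}
Consider a DMC with capacity $C>0$. For each $\delta\in(0,1/2]$ and all $\varepsilon\le\varepsilon_0(\delta)$, there is a code of rate at least $(1-\delta)C$ and length $O_\delta(L)$, with block error probability at most $\varepsilon$ and
\begin{equation}\label{eq:cap}
v_{\mathrm{enc}},\,v_{\mathrm{dec}}=O\big(\ln(1/\delta)\sqrt L\big).
\end{equation}
The constant in \eqref{eq:cap} does not depend on $\delta$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:cap}.
\end{IEEEproof}

Near capacity, the code length typically has to be of order $L/\delta^2$. Moving all bits across such a chip would cost $\sqrt L/\delta$ per bit. Our code avoids this by dividing the message into $O(\ln(1/\delta))$ layers. A layer with a fraction $\lambda$ of the bits may have errors equivalent to $\lambda^{-2}$ tiles. In two dimensions, correcting them takes $O(1/\lambda)$ checks per row and column of tiles. The factors $\lambda$ and $1/\lambda$ cancel, so every layer has the same wiring cost.

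\begin{corollary}\label{cor:poly}
Fix a DMC, a rate $0<R<C$, and $a>0$. For all large $n$, there is a code of length $n$ and rate at least $R$, with block error probability at most $n^{-a}$, whose encoder and decoder have $A\tau=O(n\sqrt{\ln n})$. This order is optimal if some output can be produced by every input. The constants may depend on $R$ and $a$.
\end{corollary}
\begin{IEEEproof}
Choose $\delta$ with $(1-\delta)C>R$ and apply Theorem~\ref{th:cap} with $\varepsilon=n^{-a-1}$. That code has length $O(\ln n)$. Place as many copies side by side as fit into $n$ channel uses, and apply a union bound. Optimality follows from Theorem~\ref{th:lower}.
\end{IEEEproof}

This answers the question in \cite{BK19} affirmatively, at every rate below capacity.

\subsection{Joint Optimization of Radiated and Circuit Energy}

We now optimize the code size and the transmit power together, as \cite{BSHD} does for the array size.

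\begin{theorem}\label{th:total}
Let $\Lambda=(\mu^2L)^{1/3}$. Uniformly over $\mu>0$ and $\varepsilon\in(0,1/4]$,
\begin{equation}\label{eq:main}
E^{\mathrm{opt}}(\varepsilon,\mu)=\Theta(1+\mu+\Lambda).
\end{equation}
Moreover, for each $\gamma>0$, every design with $E^{\mathrm{total}}\le\gamma\Lambda$ has $\cE=\Omega(\Lambda/\gamma^2)$ and $\mu v_{\mathrm{enc}},\,\mu v_{\mathrm{dec}}=\Omega(\Lambda/\sqrt\gamma)$.
\end{theorem}
\begin{IEEEproof}
For the upper bound, use Theorem~\ref{th:snr} with $P=\max\{P_0,\Lambda\}$ and note that $\mu\sqrt{L/\Lambda}=\Lambda$.

For the lower bound, let $h$ be the binary entropy in nats. We have
\[
k\big(\ln2-h(1/4)\big)\le I(U;Y)\le k\cE/2,
\]
so $\cE\ge1/4$. Theorem~\ref{th:lower} then gives $v=\Omega(\sqrt{L/\cE})$ for both circuits, that is,
\begin{equation}\label{eq:prod}
\cE\,(\mu v)^2=\Omega(\Lambda^3).
\end{equation}
Hence $\max\{\cE,\mu v\}=\Omega(\Lambda)$. Together with $\cE\ge1/4$ and $v\ge1$, this proves \eqref{eq:main}. For the last claim, insert $\mu v\le\gamma\Lambda$ or $\cE\le\gamma\Lambda$ into \eqref{eq:prod}.
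\end{IEEEproof}

When $\Lambda\ge\max\{1,\mu\}$, every order-optimal design spends comparable amounts on radiation, encoding, and decoding. The radiated energy must then grow as $\mu^{2/3}$. The conclusion of \cite{BSHD}, that costlier hardware calls for more transmit power, thus holds for all codes and circuits in this model.

\section{Illustrations}

Table~\ref{tab} compares three strategies for fixed $\mu$ and small $\varepsilon$. The entries are proved orders, not simulation results. If the target changes from $10^{-3}$ to $10^{-24}$, then $L$ grows by a factor of $8$. The dominant terms in the three rows grow by factors of $8$, $2.8$, and $2$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\caption{Order of the Energy per Bit on the Gaussian Channel}
\label{tab}
\centering
\begin{tabular}{|l|c|c|}
\hline
Strategy & Radiated & Circuits\\ \hline
Uncoded antipodal signaling & $L$ & $\mu$\\
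Best code at a fixed $\cE\ge2P_0$ & $1$ & $\mu L^{1/2}$\\
Joint optimum & $\mu^{2/3}L^{1/3}$ & $\mu^{2/3}L^{1/3}$\\ \hline
\end{tabular}
\end{table}

The hidden constants in our constructions are very large, and $\varepsilon_0(\delta)$ is very small. The constructions identify the scaling laws and are not proposed as practical chips.

\section{Conclusions}

We determined the order of the least total energy per bit in the VLSI wire model. It grows as the cube root of $\ln(1/\varepsilon)$ when the transmit power is optimized. At fixed power, the circuit energy grows as the square root. Serial operation and a bit error criterion do not change these orders.

Operating within a fraction $\delta$ of capacity multiplies the circuit energy by at most $O(\ln(1/\delta))$ for sufficiently small $\varepsilon$. We do not know whether this factor is necessary. That bound also relies on the unit wire delay of the model, and delays that grow with distance may lead to a different dependence on $\delta$.

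\appendices

\section{Proof of Lemma \ref{lem:mesh}}\label{app:mesh}

\emph{Hardware.} A tile is a $\sqrt{BN}\times\sqrt{BN}$ mesh of identical nodes, each with a constant number of one-bit registers. One register from each node forms a \emph{plane}, which can hold an array. Some planes hold constants chosen at design time, such as border marks.

An \emph{instruction} maps the states of a node and its four neighbors to a new state, so there are finitely many instructions. The program is stored in a circulating shift register. It is broadcast at one instruction per cycle through an H-tree whose leaves have equal depth. The tree and a program of at most $BN$ instructions both take area $O(BN)$. Instructions can shift a plane by one position. They can also move a marker, which carries a few bits, along any prescribed path.

\emph{Moving packets.} A \emph{packet} consists of the $Bq^4$ bits whose sites agree in coordinates $5,\ldots,22$. It occupies a square of side $s=\sqrt B\,q^2$, and the packets form an $m\times m$ grid with $m=q^9$.

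Every permutation of a grid is a composition of three phases, which permute within columns, within rows, and within columns. A phase can be carried out by $m$ steps of odd--even transposition sort \cite{Leighton}. The key of a packet is its target position in that phase. This $O(\ln q)$-bit key is stored as a constant where the packet starts the phase. It then travels with the packet, in consecutive nodes of a separate plane.

One sorting step works as follows.
\begin{enumerate}
\item Shift copies of the data and key planes by $s$ positions in both directions. Each packet now overlaps a copy of its partner.
\item Sweep a marker once along the two keys to compare them.
\item Spread the one-bit result over the square, and let each node keep the appropriate copy.
\end{enumerate}
Stored marks identify the borders and the pairings. The step takes $O(s)$ cycles, so a permutation takes $O(ms)=O(\sqrt{BN})$ cycles. Only a constant number of different permutations is needed below, so all keys fit into one plane.

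\emph{Computing on lines.} Group the packets into square blocks of $q$ packets. For a direction $j\ge5$, permute the packets so that each block holds, in order, $q$ packets that differ only in coordinate $j$. For $j\le4$, no permutation is needed. Each block now holds $q^4$ complete lines, in the same arrangement as every other block.

One marker per block evaluates the Boolean circuit gate by gate and line by line. It stores intermediate values in a spare plane, which has $Bq^5\ge q^4$ bits per block. Each gate or output takes $O(\sqrt{Bq^5})$ cycles. The total is
\[
O\big(q^4\cdot q^4\cdot\sqrt{Bq^5}\big)=O\big(\sqrt B\,q^{10.5}\big)=O(\sqrt{BN}).
\]
Undoing the permutation completes the line operation.

\emph{Sums across tiles.} Run two bundles of $\sqrt{BN}$ wires beside each row of tiles. Connect the $i$th mesh column of every tile to the $i$th wire of each bundle. The first bundle has an XOR node at each tile. The tiles shift their planes out, each starting one cycle after its predecessor, so corresponding bits are added. The second bundle returns the sums, and the tiles shift them in. This takes $O(\sqrt{BN}+g)$ cycles and area $O(BN)$ per tile. Columns are handled in the same way. \hfill$\blacksquare$

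\section{Proof of Theorem \ref{th:cap}}\label{app:cap}

The capacity $C$ is measured in bits. The constants $c_1,c_2,c_3$ and all implied constants are independent of $\delta$.

\emph{Parameters.} Set $J=\lceil\log_2(4/\delta)\rceil$ and $\lambda_j=2^{j-J}$ for $0\le j<J$. Take $\vartheta$ from Lemma~\ref{lem:prod} with $\eta=\delta/4$. Let $\kappa=\lceil c_1J/\delta\rceil$ with $c_1$ large, and put $K=\kappa^2$ and $\xi=\sqrt\vartheta/K$.

By \cite{Friedman}, there is an integer $D_0=D_0(\xi)$ with the following property. For all large $q$, some $D_0$ permutations of $\{1,\ldots,q\}$ have an averaging operator of $\ell_2$ norm at most $\xi$ on functions of mean zero. Taking all $22$-fold products gives permutations $\sigma_1,\ldots,\sigma_D$ of the sites, where $D=D_0^{22}=r^2$ and $r=D_0^{11}$. Their averaging operator
\[
(Tf)(u)=\frac1D\sum_{a=1}^Df(\sigma_a(u))
\]
is a tensor power, so it obeys the same bound. With $22$ line operations, we can apply all the $\sigma_a$, or all their inverses, to $D$ separate parts of the site contents.

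Finally, let $b$ be a sufficiently large multiple of $D$, and set $\ell=\lceil2^Jb/C\rceil$. All these parameters depend only on $\delta$ and the channel. The parameter $q$ is chosen last.

\emph{Inner code.} The inner code has length $\ell$. Its message consists of $J$ layers, and layer $j$ has $2^jb$ bits. If layers $0,\ldots,j-1$ are known, the remaining subcode has rate at most $(1-\lambda_j)C$.

The random coding bound \cite[Sec.~5.6]{Gallager} gives an average error probability of at most $e^{-\ell E_r(R)}$ at rate $R$. Its exponent satisfies $E_r((1-\lambda)C)\ge c_2\lambda^2$ for $0\le\lambda\le1$. Draw a codebook at random and average the sum of the $J$ error probabilities, each divided by its bound. This shows that one codebook has maximum-likelihood error probabilities
\begin{equation}\label{eq:inner}
\pi_j\le Je^{-c_2\lambda_j^2\ell},\qquad0\le j<J,
\end{equation}
for a uniform message whose layers below $j$ are revealed.

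\emph{Encoder.} There are $\kappa\times\kappa$ \emph{data tiles}. Each row and each column is extended by $J$ \emph{parity tiles}, one per layer. For each layer $j$, the encoder performs three steps.

1) Every data tile encodes its message bits into $2^jb$ codewords of Lemma~\ref{lem:prod}. Each site $u$ then holds $2^jb$ bits. View them as $D$ elements $z_1(u),\ldots,z_D(u)$ of the field of size $2^{2^jb/D}$, arranged as an $r\times r$ matrix. Joining these matrices according to the positions of the tiles gives a $\kappa r\times\kappa r$ matrix $Z_j(u)$.

2) Let $t_j=2r/\lambda_j$. For large $b$, the field has distinct nonzero elements $\alpha_1,\ldots,\alpha_{\kappa r}$. For every row and column $(x_i)$ of every $Z_j(u)$, compute the checks
\[
\sum_ix_i\alpha_i^e,\qquad0\le e<2t_j .
\]
By the Vandermonde determinant, these checks identify any error with at most $t_j$ nonzero entries. Each data tile computes its own terms. Lemma~\ref{lem:mesh} adds them and delivers the sums to the parity tiles of layer $j$. A row or column of tiles carries
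\begin{equation}\label{eq:load}
r\cdot2t_j\cdot2^jb/D=2^{J+2}b=O(\ell)
\end{equation}
check bits per site, for every $j$.

3) In every data tile, move $z_a(u)$ to site $\sigma_a(u)$.

After all layers, each site of a data tile holds one inner message. Add a stored binary mask to it and transmit its inner codeword. For the analysis, the masks are independent and uniform. The inner messages are then independent and uniform too.

A parity tile divides its array into $2^{22}$ subcubes of side $q/2$. It moves each to the corner by line operations, pads it with zeros, and encodes it by Lemma~\ref{lem:prod} with $\eta=1/2$. This leaves $O(\ell)$ bits per site. Each site sends them with a code of rate at most $C/2$, length $\Theta(\ell)$, and maximal error probability $e^{-\Omega(\ell)}$.

\emph{Decoder.} The parity tiles first decode their contents. The layers are then decoded in the order $j=0,\ldots,J-1$, as follows.
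\begin{enumerate}
\item Each site of a data tile decodes its inner word, given the earlier layers, and extracts an estimate of layer $j$. The masks and the permutations $\sigma_a$ are undone.
\item The row checks of the estimated matrices are added to the stored checks, using Lemma~\ref{lem:mesh}. From these sums, each data tile finds the error pattern of weight at most $t_j$ in each of its matrix rows, if there is one, and corrects its own entries.
\item Step 2 is repeated for the columns.
\item Each data tile decodes its $2^jb$ product codewords and outputs their message bits. It reapplies the $\sigma_a$ and the masks for use in the later layers.
\end{enumerate}

\emph{Error probability.} A parity tile can fail only if more than a fixed fraction $\vartheta_0$ of its sites are decoded wrongly, where $\vartheta_0$ is the constant of Lemma~\ref{lem:prod} for $\eta=1/2$. For large $b$, this has probability at most $2^Ne^{-\Omega(\ell N)}\le e^{-c_3\ell N}$.

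Next, count the inner words that would be decoded wrongly at stage $j$ if their earlier layers were revealed. These $KN$ error events are independent. By \eqref{eq:inner}, the probability that more than $N/\lambda_j^2$ occur is at most
\[
2^{KN}\big(Je^{-c_2\lambda_j^2\ell}\big)^{N/\lambda_j^2}\le e^{-c_2\ell N/2}
\]
for large $b$. We may take $c_3\le c_2/2$.

Suppose that none of these $J+2\kappa J$ failures occurs. We show by induction on $j$ that layer $j$ is decoded correctly. Let $f(x)$ be the number of data tiles whose inner estimate at site $x$ is wrong at stage $j$. Then $0\le f\le K$, and the mean of $f$ is at most $\lambda_j^{-2}$. The variance of $Tf$ is thus at most $\xi^2K^2=\vartheta$. By Chebyshev's inequality, all but $\vartheta N$ sites $u$ satisfy $(Tf)(u)\le\lambda_j^{-2}+1$.

At such a site, the number of wrong entries in the estimate of $Z_j(u)$ is at most
\[
D\,(Tf)(u)\le2D/\lambda_j^2\le t_j^2 .
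\]
At most $t_j$ rows have more than $t_j$ errors, and step 2 corrects all the other rows. Every column then has at most $t_j$ errors, so step 3 recovers $Z_j(u)$. Each product codeword is left with at most $\vartheta N$ errors, which step 4 removes. This completes the induction.

Take the smallest power of four $q$ with $c_3\ell N\ge2L$. For $\varepsilon\le\varepsilon_0(\delta)$, this $q$ is large enough for all the steps above, and $\ell N=O(L)$. The error probability is at most $(J+2\kappa J)e^{-2L}\le\varepsilon$. Some fixed choice of masks does at least as well as the average.

\emph{Rate and energy.} The numbers of message bits and channel uses satisfy
\[
k\ge KN(1-\delta/4)^2\,2^Jb,\qquad n\le KN\ell\,\big(1+O(J/\kappa)\big).
\]
Since $\ell\le2^Jb/C+1$, the rate is at least $(1-\delta)C$ when $c_1$ and $b$ are large. Also, $n=O_\delta(L)$.

By \eqref{eq:load}, a site size $B=O(\ell)$ is enough throughout. The area is therefore $O((\kappa+J)^2\ell N)=O(k)$. Each layer takes a bounded number of line operations and sums across tiles. Hence
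\[
\tau=O\big(J(\sqrt{\ell N}+\kappa)\big)=O\big(J\sqrt L\big)
\]
for small $\varepsilon$, which is below the program limit of $BN$ cycles. This proves \eqref{eq:cap}. \hfill$\blacksquare$

\end{document}
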